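\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\Cu}{{\cup}}
\newcommand{\Ca}{{\cap}}

\title{Turnbacks and recursions in the Khovanov homology\\ of 4-strand torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kelom\"aki established two recursions for the integral Khovanov homology of the torus links $T(4,-n)$, using discrete Morse theory and a computer-assisted case analysis. We give a short proof, checkable by hand, which works in larger ranges of bidegrees. Sliding a turnback through the torus braid locates the summands of its Bar-Natan complex, and this already gives the first recursion. In the range of the second recursion only diagrams without through strands contribute, and on these the full twist is naturally isomorphic to a grading shift. The differential of the simplified complex is never computed.
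\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kho00} can be computed for any single link, but it is known for few infinite families. Among torus links, the cases of two and three strands are well understood \cite{Kho00}, \cite{Tur08}, \cite{Sch25}. For any fixed number of strands, Sto\v{s}i\'c proved that the homology stabilizes as the twisting grows \cite{Sto07}, and Gorsky, Oblomkov and Rasmussen proposed an algebraic model for the limit \cite{GOR13}.

For four strands, Kelom\"aki \cite{Kel25} proved two recursions which relate the negative torus links $T(4,-n)$ and $T(4,-n-4)$. His proof constructs an acyclic matching on the complex of the torus braid, lists the unmatched cells, and classifies zig-zag paths between them in order to compare differentials. Caprau, Gonz\'alez, Lee and Sazdanovi\'c use similar large-scale cancellations to bound the number of generators for any number of strands \cite{CGLS26}.

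The purpose of this article is to prove the recursions without matchings and without knowing the differentials. Throughout, $\cH$ stands for either the unreduced homology $\Kh$ or the reduced homology $\overline{\Kh}$, with integer coefficients.

\begin{theorem}\label{thm:main}
Let $n,i,j\in\Z$ with $n\geq 0$.
\begin{enumerate}
\item If $-2n+2i-j\geq 6$, then $\cH^{i,j}\big(T(4,-n)\big)\cong \cH^{i,j-12}\big(T(4,-n-4)\big)$.
\item If $-9n+4i-3j\geq 17$, then $\cH^{i,j}\big(T(4,-n)\big)\cong \cH^{i-8,j-24}\big(T(4,-n-4)\big)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Kel25}, where the thresholds are $14$ and $41$ in place of $6$ and $17$. The same estimates give the vanishing result \cite[Proposition 4.6]{Kel25}, with $-14$ in place of $-17$.

\begin{proposition}\label{prop:vanishing}
Let $n\geq 0$. If $-2n+2i-j<-6$ or $-9n+4i-3j<-14$, then $\cH^{i,j}\big(T(4,-n)\big)=0$.
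\end{proposition}

The homology tables of \cite[Theorem 1.2]{Kel25} are deduced there from these two statements and a machine computation for $28\leq n\leq 82$. We do not repeat that computation. The reduction to finitely many links, however, can now be done by hand, see Corollary \ref{cor:finite}.

The method has well-known ancestors. Resolving crossings of a torus braid and pulling the resulting turnbacks through it goes back to Sto\v{s}i\'c \cite{Sto07} and Rozansky \cite{Roz14}, and the first recursion is a quantitative form of their stabilization. The closest work to our proof of the second recursion is that of Rozansky \cite{Roz10} and Willis \cite{Wil21}. They use the fact that a full twist shifts diagrams without through strands to show that twist complexes also stabilize at their opposite end, in a range described by the homological degree. What we add is a bound, independent of $n$, on one grading of all summands that do have through strands. This bound confines a spectral sequence to a single row in the whole half-plane of Theorem \ref{thm:main}(2). The two gradings we use are affine rescalings of Kelom\"aki's functions $t_{\mathcal A}$ and $t_{\mathcal C}$.

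\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes conventions. Section \ref{sec:main} states two properties of the braid complexes and derives all homological results from them. These properties are proved in Sections \ref{sec:cells} and \ref{sec:natural}.

\medskip
\noindent\textbf{Computer assistance in this paper.} None is needed, and no result of \cite{Kel25} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bar-Natan complexes and their gradings}

We work in Bar-Natan's category of dotted cobordisms over $\Z$ \cite[Section 11.2]{BN05}. A sphere is $0$, a dotted sphere is $1$, two dots on one component give $0$, and a neck equals the sum of the two ways of cutting it and dotting one side. We use two standard facts.
\begin{itemize}
\item The complex $\llbracket T\rrbracket$ of an oriented tangle diagram is compatible with gluing, and is invariant under Reidemeister moves up to homotopy equivalence $\simeq$.
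\item For crossingless diagrams $a,b$ without loops, the morphisms $a\to b$ of all degrees form a free abelian group. It has the \emph{disc basis}: fill each circle of the glued diagram $a\cup b$ with a disc carrying at most one dot.
\end{itemize}

The product $AB$ means $A$ stacked on top of $B$. Let $\sigma_1,\sigma_2,\sigma_3$ be the negative crossings on four strands and put $\beta=\sigma_1\sigma_2\sigma_3$, so that $T(4,-n)$ is the closure of $\beta^n$. Let $\Cu_k$ be the crossingless diagram with two bottom and four top endpoints in which a cup joins the top endpoints $k$ and $k+1$. Its reflection is $\Ca_k$, and $e_k=\Cu_k\Ca_k$. The two-strand versions are written $\sigma$, $\Cu$, $\Ca$ and $e$.

We use the same symbol for an unoriented tangle diagram and for its complex, normalized so that the all-1 smoothing has homological and quantum degree $(h,q)=(0,0)$. For any orientation with $n_\pm$ crossings of each sign, this is $\llbracket T\rrbracket$ shifted by $(-n_+,\,n_--2n_+)$. Bidegrees will be recorded in the coordinates
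\[
x=q-2h,\qquad y=4h-3q,
\]
and $A\sh{x,y}$ denotes $A$ shifted by $(x,y)$. Thus $\sigma_k$ is the two-term complex $e_k\sh{1,-1}\to 1$. The braid relations hold without a shift. Removing a positive kink costs $(h,q)=(-1,-2)$ and a Reidemeister 2 move costs $(h,q)=(-1,-1)$, so
\begin{gather}
\sigma_k\Cu_k\simeq \Cu_k\sh{0,2},\qquad \Ca_k\sigma_k\simeq \Ca_k\sh{0,2},\label{eq:R1}\\
\sigma_k\sigma_{k+1}\Cu_k\simeq\Cu_{k+1}\sh{1,-1},\qquad \sigma_{k+1}\sigma_k\Cu_{k+1}\simeq\Cu_k\sh{1,-1}.\label{eq:R2}
\end{gather}
Of course (\ref{eq:R1}) also holds on two strands.

For a complex $A$ on four strands, let $F(A)$ be the result of taking the braid closure and applying Khovanov's TQFT. In the reduced case we apply the reduced functor instead, with the basepoint on any fixed closing arc. Write $H^{x,y}(A)$ for the homology of $F(A)$. The differential of $F(A)$ has degree $(-2,4)$. Since $\beta^n$ has $3n$ negative crossings, we have $(h,q)=(i,j+3n)$, that is,
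\begin{equation}\label{eq:dictionary}
\cH^{i,j}\big(T(4,-n)\big)=H^{x,y}(\beta^n),\qquad n-x=-2n+2i-j,\qquad y=-9n+4i-3j.
\end{equation}

\subsection{Cells and filtrations}

A \emph{cell} of a complex is one of the shifted loopless diagrams $D\sh{x,y}$ of which its chain objects are direct sums. The \emph{through-degree} of $D$ is the number of arcs joining its top to its bottom. Put
\[
u=\Cu_1\Cu=\Cu_3\Cu,\qquad v=\Cu_2\Cu,
\]
and denote reflection by a bar. There are fourteen loopless diagrams on four strands: the identity, nine diagrams $\Cu_k\Ca_l$ of through-degree 2, and four diagrams $a\bar b$ of through-degree 0, where $a,b\in\{u,v\}$.

In the closure of $D$, a circle containing a cup of $D$ or a cap of $D$ uses at least two of the four closing arcs. Hence the closure has at most $c=4,3,2$ circles when $D$ has through-degree $4,2,0$ respectively. Each circle contributes $\pm(1,-3)$ to the degree, so in both theories
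\begin{equation}\label{eq:closure}
F(D)\ \text{ is supported in }\ |x|\leq c,\quad |y|\leq 3c.
\end{equation}

We say that $A$ is \emph{built from} $A_1,\dots,A_m$ if it is homotopy equivalent to a complex with a finite filtration by subcomplexes, split in each homological degree, whose successive quotients are the $A_s$. Such a complex is an iterated mapping cone. Replacing the source or the target of a map by an equivalent complex preserves the homotopy type of its cone. Therefore each $A_s$ may be replaced by an equivalent complex, or by pieces from which it is built. In particular, if $A$ is built from certain cells, it is equivalent to a complex with exactly those cells. Note also that a product $AB$ is built from the complexes $AD\sh{x,y}$, where $D\sh{x,y}$ runs over the cells of $B$.

\section{Torus braids on four strands}\label{sec:main}

\subsection{Two properties of the braid complexes}

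The following two propositions are proved in Sections \ref{sec:cells} and \ref{sec:natural}.

\begin{proposition}\label{prop:cells}
Let $r\geq 0$ and let $D$ be a loopless diagram on four strands other than the identity. Then $\beta^rD$ is built from cells of the following two kinds:
\begin{itemize}
\item cells of through-degree $2$ with $r-1\leq x\leq r+1$ and $-2\leq y\leq 2$;
\item cells of through-degree $0$ with $r\leq x\leq r+2$ and $-3\leq y\leq r$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:natural}
There are homotopy equivalences $\eta_D\colon\beta^4D\to D\sh{4,4}$, one for each loopless diagram $D$ of through-degree $0$, such that $\eta_{D'}\circ(\beta^4f)$ is homotopic to $f\circ\eta_D$ for every morphism $f\colon D\to D'$ between two such diagrams.
\end{proposition}

The all-1 smoothing is a subcomplex $1\subset\beta$. It gives a filtration
\[
1\subset\beta\subset\beta^2\subset\cdots,\qquad L_r:=\beta^{r+1}/\beta^r=\beta^r(\beta/1).
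\]
The complex $\beta/1$ has seven cells $e_{k_1}\cdots e_{k_s}\sh{s,-s}$, where $k_1<\dots<k_s$ and $1\leq s\leq 3$. These products have no loops and differ from the identity. By Proposition \ref{prop:cells}, $L_r$ is therefore built from cells as in the last two rows of the following table. The two columns on the right come from (\ref{eq:closure}).
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c||c|c|}
\hline
\text{through-degree}&x\text{ of the cell}&y\text{ of the cell}&x\text{ on }F(\text{cell})&y\text{ on }F(\text{cell})\\
\hline\hline
4&0&0&[-4,\,4]&[-12,\,12]\\
\hline
2&[r,\,r+4]&[-5,\,1]&[r-3,\,r+7]&[-14,\,10]\\
\hline
0&[r+1,\,r+5]&[-6,\,r-1]&[r-1,\,r+7]&[-12,\,r+5]\\
\hline
\end{array}
\end{equation}
Since $\beta^n$ is built from $1,L_0,\dots,L_{n-1}$, we can fix a complex $C_n\simeq\beta^n$ all of whose cells are as in (\ref{eq:table}) with $0\leq r\leq n-1$. We will need nothing else about $C_n$.

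\subsection{Vanishing and recursions in homology}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
By (\ref{eq:table}), $F(C_n)$ is supported in $x\leq n+6$ and $y\geq -14$. Now apply (\ref{eq:dictionary}).
\end{proof}

The shift $\sh{4,4}$ is $(h,q)=(-8,-12)$. Hence in the coordinates (\ref{eq:dictionary}), Theorem \ref{thm:main} reads
\begin{alignat}{2}
H^{x,y}(\beta^n)&\cong H^{x,y}(\beta^{n+4})&\qquad&\text{for }x\leq n-6,\label{eq:rec1}\\
H^{x,y}(\beta^n)&\cong H^{x+4,y+4}(\beta^{n+4})&&\text{for }y\geq 17.\label{eq:rec2}
\end{alignat}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{First recursion.} Consider the exact sequence
\[
H^{x+2,y-4}(L_r)\to H^{x,y}(\beta^r)\to H^{x,y}(\beta^{r+1})\to H^{x,y}(L_r).
\]
By (\ref{eq:table}), the homology of $L_r$ is supported in $x\geq r-3$. So both outer groups vanish if $x\leq r-6$. Taking $r=n,\dots,n+3$ proves (\ref{eq:rec1}).

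\medskip
\noindent\textbf{Second recursion.} We have $\beta^{n+4}\simeq\beta^4C_n$, and $F(\beta^4C_n)$ is the total complex of a bounded double complex. Its rows are indexed by the homological degree in $\beta^4$ and its columns by the homological degree in $C_n$. Taking homology along the columns first gives a spectral sequence
\[
E_1=\bigoplus_{\text{cells }Z\text{ of }C_n}H(\beta^4Z)\quad\Longrightarrow\quad H(\beta^{n+4}).
\]
The differential $d_1$ is induced by the differential of $C_n$. Every $d_\ell$ has $(x,y)$-degree $(-2,4)$, and $d_\ell$ changes the row when $\ell\geq 2$.

We claim that if $Z$ has positive through-degree, then
\begin{equation}\label{eq:error}
F(Z)\ \text{ and }\ H(\beta^4Z)\ \text{ are supported in }\ y\leq 12.
\end{equation}
For $F(Z)$ this is in (\ref{eq:table}). If $Z$ is the identity cell, then $H(\beta^4Z)=H(C_4)$, and (\ref{eq:table}) with $r\leq 3$ gives the bound. Otherwise $Z$ is a diagram $D$ of through-degree 2, shifted by at most $1$ in $y$. Proposition \ref{prop:cells} with $r=4$ and (\ref{eq:closure}) show that $H(\beta^4D)$ is supported in $y\leq\max(2+9,\,4+6)=11$. This proves (\ref{eq:error}).

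If $Z$ has through-degree 0, then Proposition \ref{prop:natural} gives $H(\beta^4Z)\cong F(Z)\sh{4,4}$, naturally in $Z$. This group lies in the row $-8$.

Now fix $(x,y)$ with $y\geq 17$ and compare the two sequences
\begin{gather}
E_1^{x+6,\,y}\xrightarrow{\ d_1\ }E_1^{x+4,\,y+4}\xrightarrow{\ d_1\ }E_1^{x+2,\,y+8},\label{eq:seqE}\\
F(C_n)^{x+2,\,y-4}\longrightarrow F(C_n)^{x,\,y}\longrightarrow F(C_n)^{x-2,\,y+4},\label{eq:seqF}
\end{gather}
where all superscripts are $(x,y)$-degrees. As $y-4>12$, (\ref{eq:error}) shows that only cells of through-degree 0 contribute to these six groups. By naturality, (\ref{eq:seqE}) and (\ref{eq:seqF}) are isomorphic. The homology in the middle of (\ref{eq:seqF}) is $H^{x,y}(\beta^n)$. All three groups in (\ref{eq:seqE}) lie in the row $-8$, so no higher differential enters or leaves the middle degree, and there is no extension problem. Hence the homology in the middle of (\ref{eq:seqE}) is $H^{x+4,y+4}(\beta^{n+4})$, which proves (\ref{eq:rec2}).
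\end{proof}

We close this section with the reduction to finitely many links. Let $R_n$ be the set of $(i,j)$ with
\[
i\geq-41,\qquad\text{or}\qquad i\leq-2n+10,\qquad\text{or}\qquad j\leq\tfrac32i-3n+5.
\]
It contains every bidegree tabulated in \cite[Theorem 1.2]{Kel25}.

\begin{corollary}\label{cor:finite}
Let $n\geq 59$ and $(i,j)\in R_n$. Then $\cH^{i,j}\big(T(4,-n)\big)$ either vanishes by Proposition \ref{prop:vanishing}, or is identified by Theorem \ref{thm:main} with a group of $T(4,-n+4)$ whose bidegree lies in $R_{n-4}$. So all these groups are determined by the links $T(4,-55),\dots,T(4,-58)$.
\end{corollary}

\begin{proof}
The three conditions defining $R_n$ read $3x+y\leq 82$, $3x+y\geq 4n-20$ and $x-y\leq 20$. Each is preserved on passing from $(n,x,y)$ to $(n-4,x,y)$ or to $(n-4,x-4,y-4)$. If neither recursion nor the vanishing result applies, then $n-9\leq x\leq n+6$ and $-14\leq y\leq 20$. The three conditions then force $n\leq 41$, $n\leq 58$ and $n\leq 49$ respectively.
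\end{proof}

\section{Proof of Proposition \ref{prop:cells}}\label{sec:cells}

The proof rests on three ways of sliding a cup through the braid:
\begin{equation}\label{eq:slide}
\beta\Cu_1\simeq\Cu_2\sigma\sh{1,-1},\qquad
\beta\Cu_2\simeq\Cu_3\sigma\sh{1,-1},\qquad
\beta^2\Cu_3\simeq\Cu_1\sh{2,2}.
\end{equation}
The first two follow from (\ref{eq:R2}) together with $\sigma_3\Cu_1=\Cu_1\sigma$ and $\sigma_1\Cu_3=\Cu_3\sigma$. For the third, the braid relations give $\beta^2\simeq(\sigma_2\sigma_1)(\sigma_3\sigma_2)\sigma_3^2$, and we apply (\ref{eq:R1}) twice and (\ref{eq:R2}) twice.

\medskip
\noindent\textbf{Case I:} $D$ has through-degree 0. Placing $\Cu$ below the first two formulas of (\ref{eq:slide}) and using (\ref{eq:R1}) gives
\begin{equation}\label{eq:uv}
\beta u\simeq v\sh{1,1},\qquad \beta v\simeq u\sh{1,1}.
\end{equation}
So $\beta^rD$ is equivalent to a single cell of through-degree 0 with $(x,y)=(r,r)$.

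\medskip
\noindent\textbf{Case II:} $D$ has through-degree 2, say $D=\Cu_k\Ca_{k'}$. Each formula of (\ref{eq:slide}) has the form
\[
\beta^\rho\Cu_k\simeq\Cu_l\sigma^m\sh{\rho,\,k-l}\qquad\text{with}\quad k-l+2m=\rho,
\]
and this form is preserved under iteration. We slide the cup up through $\beta^r$ for as long as possible. The process stops either when no copy of $\beta$ is left, or when one copy is left and the cup is $\Cu_3$. Accordingly,
\begin{alignat}{2}
\beta^r\Cu_k&\simeq\Cu_l\sigma^m\sh{r,\,k-l}&\qquad&\text{with }k-l+2m=r,\quad\text{or}\label{eq:stop1}\\
\beta^r\Cu_k&\simeq\beta\Cu_3\sigma^m\sh{r-1,\,k-3}&&\text{with }k-3+2m=r-1.\label{eq:stop2}
\end{alignat}
In the second case, $\beta\Cu_3\simeq\sigma_1\sigma_2\Cu_3\sh{0,2}$ by (\ref{eq:R1}). The four smoothings of $\sigma_1\sigma_2\Cu_3$ are $\Cu_3$, $e_2\Cu_3=\Cu_2$, $e_1e_2\Cu_3=\Cu_1$ and $e_1\Cu_3=\Cu_3e$. Hence (\ref{eq:stop2}) is built from
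\[
\Cu_3\sigma^m\sh{r-1,\,k-1},\qquad \Cu_2\sigma^m\sh{r,\,k-2},\qquad \Cu_1\sigma^m\sh{r+1,\,k-3},\qquad \Cu_3e\sigma^m\sh{r,\,k-2}.
\]
By (\ref{eq:R1}), the last piece is equivalent to $\Cu_3e\sh{r,\,k-2+2m}=\Cu_3e\sh{r,r}$. After attaching $\Ca_{k'}$, it is a cell of the second kind. The other three pieces, and also (\ref{eq:stop1}), have the form
\begin{equation}\label{eq:piece}
\Cu_l\sigma^m\sh{x,y}\qquad\text{with}\quad |x-r|\leq 1,\quad |y|\leq 2,\quad y+2m\leq r+1.
\end{equation}

Finally, the filtration $1\subset\sigma\subset\dots\subset\sigma^m$ shows that $\sigma^m$ is built from $1$ and the complexes $\sigma^se\sh{1,-1}\simeq e\sh{1,\,2s-1}$ for $0\leq s\leq m-1$. After attaching $\Ca_{k'}$, the piece (\ref{eq:piece}) is therefore built from
\[
\Cu_l\Ca_{k'}\sh{x,y}\qquad\text{and}\qquad \Cu_l\,e\,\Ca_{k'}\sh{x+1,\,y+2s-1},\quad 0\leq s\leq m-1.
\]
The former cell is of the first kind. The latter cells are of the second kind, because $r\leq x+1\leq r+2$ and $-3\leq y+2s-1\leq y+2m-3\leq r$. \qed

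\section{Proof of Proposition \ref{prop:natural}}\label{sec:natural}

By (\ref{eq:uv}) there are homotopy equivalences $\eta_a\colon\beta^4a\to a\sh{4,4}$ for $a\in\{u,v\}$. For a morphism $f\colon a\to b$ with $a,b\in\{u,v\}$, put
\[
\phi(f)=\eta_b\circ(\beta^4f)\circ\eta_a^{-1},
\]
where $\eta_a^{-1}$ is a homotopy inverse. There are no non-zero homotopies between complexes concentrated in the same homological degree, so $\phi(f)$ is a well-defined morphism $a\to b$. The assignment $\phi$ is additive and preserves identities, composition and degree. We show that $\phi(f)=f$ for all $f$, after possibly changing the sign of $\eta_v$.

Let $X_k$ denote a dot next to the $k$th top endpoint, and let $s\colon u\to v$ and $s'\colon v\to u$ be the saddles. By the disc basis, the dots and the two saddles generate all morphisms between $u$ and $v$, including the endomorphisms. It suffices to treat these generators.

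\medskip
\noindent\textbf{Dots.} Moving a dot along a strand past a crossing changes its sign, up to homotopy. This is well known \cite{HN13}, \cite{BS15}, and the argument is short. In the two-term complex of a crossing, take the reverse saddle as a homotopy. By neck cutting, its composite with the differential, in either order, is the sum of the dots on the two arcs of the smoothing. Two opposite endpoints of the crossing lie on different arcs in both smoothings, so the sum of their dots is null-homotopic.

The map $\beta^4X_k$ is a dot at the bottom of the $k$th strand of $\beta^4$. This strand passes six crossings and ends at the $k$th top endpoint. Hence $\beta^4X_k$ is homotopic to the dot at that endpoint. A dot at an endpoint commutes with every cobordism, and so with $\eta_a$. Therefore $\phi(X_k)=X_k$.

\medskip
\noindent\textbf{Saddles.} As in \cite{Kho06}, degrees determine the maps up to scalars. Each saddle spans the morphisms of its degree, so $\phi(s)=\varepsilon s$ and $\phi(s')=\varepsilon's'$ for some integers $\varepsilon,\varepsilon'$. Neck cutting gives $s's=X_1+X_3$, and thus
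\[
\varepsilon\varepsilon'(X_1+X_3)=\phi(s's)=\phi(X_1+X_3)=X_1+X_3.
\]
Since $X_1$ and $X_3$ are distinct elements of the disc basis of $\operatorname{End}(u)$, we get $\varepsilon=\varepsilon'=\pm1$. Replacing $\eta_v$ by $\varepsilon\eta_v$ makes $\phi$ fix both saddles and does not affect the dots.

\medskip
Now let $D=a\bar b$ have through-degree 0, and define $\eta_D$ to be $\eta_a$ stacked on the identity of $\bar b$. By the disc basis, every morphism $a\bar b\to a'\bar b'$ is a sum of morphisms obtained by stacking some $f\colon a\to a'$ on some $g\colon\bar b\to\bar b'$. The equivalences $\eta$ commute with $f$ up to homotopy because $\phi(f)=f$. They commute with $g$ because they act on a disjoint part of the diagram. \qed

\end{document}
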